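\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist{itemsep=0mm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\heading}[1]{\begin{center}-- \textbf{#1} --\end{center}}
\newcommand{\intpart}[1]{\medskip\noindent\textbf{#1.} }
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\EU}{\mathrm{EU}}
\newcommand{\EG}{\mathrm{EG}}
\newcommand{\EF}{\mathrm{EF}}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\AFG}{\mathrm{AFG}}
\newcommand{\Fair}{\mathrm{Fair}}
\newcommand{\dia}{\Diamond}
\newcommand{\eps}{\varepsilon}
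\newcommand{\s}[1]{\mathsf{#1}}
\renewcommand{\phi}{\varphi}

\title{Which temporal logics have a model companion?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghilardi and van Gool showed that fair CTL has a model companion. They asked whether CTL has one, and which are the minimal algebraizable fragments of the modal $\mu$-calculus that do. We classify the fragments with a model companion and answer both questions. A fragment has a model companion exactly when it defines fairness existentially, and the companion is then the theory of one fixed countable algebra. For finite fragments that are closed under subformulas, we decide this condition by an $\omega$-regular game. Without the closure hypothesis, the condition is undecidable. CTL has no model companion, nor has the alternation-free $\mu$-calculus, and no fragment with a model companion is minimal.
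\end{abstract}

\section{Introduction}

The aim of this paper is to determine which fragments of the modal $\mu$-calculus have a model companion. In brief, only one companion is possible, and a logic has it when its equations can certify that a transition system is fair. We first review what is known and then describe our results.

\intpart{Model companions in temporal logic}
A universal theory has a model companion when its existentially closed models form an elementary class. For the algebras of a propositional logic, this means that solvability in an extension can be described in first-order terms. Modal algebras have no model companion~\cite{Lip}, but adding fixpoint connectives can produce one. Ghilardi and van Gool proved this for linear temporal logic~\cite{GvGwords}, and then for \emph{fair CTL}~\cite{GvG}. The latter logic extends CTL by a binary connective $\EG(p,q)$: on some path, $p$ always holds and $q$ holds infinitely often. Their paper ends with two questions. Does CTL itself have a model companion? Which are the minimal algebraizable fragments of the $\mu$-calculus that have one?

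\intpart{Bisimulation quantifiers}
Quantifier elimination is better understood. It is closely tied to uniform interpolation and bisimulation quantifiers~\cite{GZ}. D'Agostino and Hollenberg~\cite{DH} proved that the $\mu$-calculus is closed under these quantifiers, while PDL is not. Such results do not settle the questions above, since a model companion need only reduce formulas to \emph{existential} ones.

\intpart{Main contributions of this paper}
Write $\Fair(a,b)$ for the statement that every infinite path which visits $b$ infinitely often also visits $a$ infinitely often.

Our \textbf{first contribution} is a criterion that applies to every fragment (Theorem~\ref{t:criterion}). There is a countable algebra $\M$ such that a fragment has a model companion if, and only if, it defines $\Fair$ in $\M$ by an existential formula. The companion is then the theory of $\M$. In fair CTL, $\Fair(a,b)$ is the equation $\EG(\neg a,b)=\bot$, so this recovers the existence theorem of~\cite{GvG} and supplies a concrete model of the companion.

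Our \textbf{second contribution} is an effective classification of the finite \emph{closed} fragments, those which can express the subformulas of their connectives. Every fragment built by successively adjoining fixpoints of terms, as CTL and fair CTL are, is closed. We show that such a fragment has a model companion exactly when one player wins an explicit $\omega$-regular game (Theorem~\ref{t:game}). It follows that CTL has none, and that neither has the alternation-free $\mu$-calculus, even with unary fairness added (Theorem~\ref{t:ctl}).

Our \textbf{third contribution} shows that this classification is as much as one can ask for. No fragment with a model companion is minimal, either among all fragments or among closed ones (Theorem~\ref{t:nominimal}). If closure is dropped, the existence of a model companion is undecidable, already for fragments generated by one term of fair CTL (Theorem~\ref{t:undecidable}).

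\intpart{Origins of the methods}
The encoding of automata by fairness conditions in Theorem~\ref{t:criterion} is that of~\cite{GvG}. The algebra $\M$ is a Fra\"iss\'e limit, whose analogue for Heyting algebras is studied in~\cite{Dar,Yam}. Our pumping argument descends from the hierarchy theorems of Rabin~\cite{Rab70} and Niwi\'nski~\cite{Niw}. Running many copies of a strategy so that one of them succeeds is also the idea behind explorable automata~\cite{HIK}. Obtaining undecidability by comparing nodes of equal depth in a tree is classical~\cite{LS}.

\intpart{Paper outline}
Section~\ref{s:fragments} defines fragments and their theories. Section~\ref{s:generic} constructs $\M$ and proves the criterion. Section~\ref{s:closed} treats closed fragments, and Section~\ref{s:arbitrary} treats minimality and undecidability. Section~\ref{s:conclusion} concludes. The longer proofs are given in full in the appendix.

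\section{Fragments of the modal $\mu$-calculus}\label{s:fragments}

In this section we attach a universal theory to each set of connectives, and list the known results that we use. As in~\cite{GvG}, transition systems are serial and rooted.

\heading{Frames and covers}

\begin{definition}
A \emph{frame} is a directed graph $S$ in which every node has a successor, and which has a \emph{root}: a node without predecessors from which all nodes are reachable. Its \emph{complex algebra} $\PP(S)$ is the power set Boolean algebra, with the operation $\dia a=\{x : x\text{ has a successor in }a\}$ and the constant $\I=\{\text{root}\}$. A \emph{cover} of $S$ is a frame $S'$ with a root-preserving map $\pi:S'\to S$ that sends the successors of each node $x$ onto the successors of $\pi(x)$.
\end{definition}

For a cover $\pi$, the map $\pi^{-1}$ embeds $\PP(S)$ in $\PP(S')$, and we treat it as an inclusion. If $S$ is finite, every embedding of $\PP(S)$ in $\PP(S')$ arises in this way: send each node of $S'$ to the atom that contains it. Two covers of $S$ have a common cover over $S$, namely the reachable part of their pullback, which is finite if they are. The unravelling of a frame is a cover, so frames and trees give the same universal theories below.

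We write $\mu$-formulas in negation normal form, with $\neg\phi$ for the dual of $\phi$. Each formula $\phi(\bar p)$ defines an operation on $\PP(S)$. Covers preserve these operations, by bisimulation invariance. We use $\EF$ and $\AG$ as usual. The formula $\EU(p,q)$ says that some path reaches $p$ through nodes satisfying $q$. The formula $\AFG\,p$ says that on every path $p$ holds from some point on.

\heading{Fragments and their theories}

\begin{definition}
A \emph{fragment} is a set $F$ of $\mu$-formulas, called its \emph{connectives}. The language $\LL_F$ consists of the Boolean operations, $\dia$, $\I$, and an operation symbol for each connective. The theory $T_F$ is the set of universal $\LL_F$-sentences true in all complex algebras. We write $\LL_\mu$ when $F$ contains all formulas. A fragment $F'$ is \emph{weaker} than $F$ if each of its connectives is equivalent to an $\LL_F$-term, and \emph{strictly weaker} if the converse fails.
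\end{definition}

A \emph{model companion} of $T_F$, or simply of $F$, is a theory with the same universal consequences as $T_F$ over which every formula is equivalent to an existential one. If it exists, it is unique and its models are the existentially closed models of $T_F$~\cite[Section~3.5]{CK}.

\begin{definition}
The \emph{closure} of a set of formulas is the least superset that contains $\dia p_1$ and all free variables, and is closed under negation, under immediate subformulas of Boolean and modal formulas, and under unfolding of fixpoints. A fragment is \emph{closed} if every formula in its closure is equivalent to one of its terms.
\end{definition}

The closure of a finite set is finite.

\begin{example}\label{ex:iterated}
Suppose that $F$ is closed, and that $t(\bar p,x)$ is an $\LL_F$-term without $\I$ which is positive in $x$. Then $F\cup\{\mu x.t\}$ is closed, because the closure of $\mu x.t$ is obtained, up to negation, by substituting $\mu x.t$ for $x$ in the closure of $t$. The same holds for $\nu x.t$. Iterating this step from $F=\emptyset$ gives the fragments that are algebraized by fixpoint rules in the style of~\cite{GvG}. We take these to be the `algebraizable' fragments of the question quoted above.

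For fair CTL, $T_F$ is the theory $\mathrm{CTL}^f_I$, by the completeness theorem of~\cite{GvG}. Likewise, for CTL it is axiomatized by the modal and fixpoint axioms together with the root axioms $\I\neq\bot$, $\dia\EF\,\I=\bot$ and $a\ne\bot\to\I\le\EF\,a$. Indeed, the root axioms reduce each quantifier-free formula to an inequation $t\neq\bot$~\cite[Section~4]{GvG}. If this is consistent, then so is $\I\wedge\EF\,t\wedge\Box\AG\neg\I$, which has a model by the completeness theorem for CTL~\cite{EH}.
\end{example}

\heading{Known results}

An \emph{automaton} has a finite set $Q$ of states, priorities $\Omega:Q\to\omega$, and transitions that prescribe the allowed sets of successor states. A sequence of states satisfies the \emph{parity condition} if the largest priority seen infinitely often is even. We use the following facts.

\begin{enumerate}[label=(K\arabic*)]
\item Satisfiability of $\mu$-formulas is decidable. A satisfiable formula has a finite model. It also has a model whose out-degree is at most the number of occurrences of $\dia$ in the formula~\cite{SE}.
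\item From $\phi(\bar p,x)$ one can compute $\psi(\bar p)$ that holds in exactly those pointed models which are $\bar p$-bisimilar to a model of $\phi$~\cite{DH}.
\item From $\phi(\bar p)$ one can compute an automaton, with an initial state and transitions $\delta:Q\times\mathcal P(\bar p)\to\mathcal{PP}(Q)$, such that $\phi$ holds at the root of a $\bar p$-coloured frame if, and only if, some cover carries a successful run~\cite{JW}. A successful run labels the root by the initial state, labels the successors of each node by a set of states allowed by $\delta$, and satisfies the parity condition on every path.
\item Truth of $\mu$-formulas is decided by the evaluation game between Eve and Adam. Parity games are positionally determined. Every $\omega$-regular language has a deterministic parity automaton. Games with an $\omega$-regular winning condition on a finite arena are decidable, and the winner has a finite-memory strategy. See~\cite{GTW}.
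\end{enumerate}

For a quantifier-free $\LL_\mu$-formula $\theta$, let $\hat\theta$ be the $\mu$-formula obtained by treating $\I$ as a variable, replacing each equation $t=t'$ by $\AG(t\leftrightarrow t')$, and conjoining $\I\wedge\Box\AG\neg\I\wedge\AG\dia\top$. It holds at a point exactly when that point generates a frame, with root $\I$, whose complex algebra satisfies $\theta$. So by (K1), if $\theta$ is satisfiable in a complex algebra, it is satisfiable in a finite one.

\section{The generic algebra}\label{s:generic}

In this section we show that there is only one candidate for a model companion, and we reduce its model-completeness to a single formula.

\begin{definition}
Let $S_0$ consist of a root and one looping successor. Every frame covers $S_0$. Choose a chain of finite covers $S_0\leftarrow S_1\leftarrow\cdots$ such that, for each finite cover $S'\to S_i$, some $S_j\to S_i$ factors through it. This is possible because there are countably many finite covers and any two have a common cover. The \emph{generic algebra} is the $\LL_\mu$-structure $\M=\bigcup_i\PP(S_i)$.
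\end{definition}

Every finite complex algebra embeds in $\M$, so the universal $\LL_F$-theory of $\M$ is $T_F$.

\begin{lemma}\label{l:generic}
Let $S$ be a finite frame, with $\PP(S)$ embedded in $\M$, and let $\eps(\bar a)$ be an existential $\LL_F$-formula with parameters in $\PP(S)$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\eps(\bar a)$ holds in $\M$;
\item it holds in the complex algebra of a finite cover of $S$;
\item it holds in a model of $T_F$ extending $\PP(S)$.
\end{enumerate}
In particular, $\M$ is an existentially closed model of $T_F$, for every $F$.
\end{lemma}

\begin{lemma}\label{l:qe}
The $\LL_\mu$-theory of $\M$ is decidable and eliminates quantifiers. Every operation of $\LL_\mu$ is first-order definable in $\M$ from the Boolean operations and $\dia$.
\end{lemma}

Let $\Gamma$ be the closure of a finite set of formulas in the variables $\bar p$. The \emph{type} of a node in a $\bar p$-coloured frame is the set of members of $\Gamma$ true at it. We need an automaton that certifies the types of all nodes at once.

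\begin{lemma}\label{l:automaton}
One can compute a finite set $Q$, priorities $\Omega$, a type $\lambda(q)$ for each $q\in Q$, and transitions $\delta:Q\to\mathcal{PP}(Q)$ with the properties below. Here a \emph{run} on a frame is a labelling $r$ by states such that the labels of the successors of each $x$ form a member of $\delta(r(x))$, and every path satisfies the parity condition.
\begin{enumerate}[label=(A\arabic*)]
\item If $r$ is a run and each node $x$ is coloured by the variables in $\lambda(r(x))$, then $x$ has type $\lambda(r(x))$.
\item Every finite coloured frame has a finite cover with a run $r$ such that each $x$ has type $\lambda(r(x))$.
\item Every state labels the root in some run.
\end{enumerate}
\end{lemma}

\begin{definition}
An existential formula $\eps(a,b)$ \emph{defines fairness} if it is equivalent to $\Fair(a,b)$ in $\M$. By Lemma~\ref{l:generic}, this amounts to two conditions:
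\begin{enumerate}[label=(D\arabic*)]
\item $\eps(a,b)$ implies $\Fair(a,b)$ in every complex algebra (equivalently, in every finite one);
\item if $\Fair(a,b)$ holds in a finite frame, then $\eps(a,b)$ holds in some finite cover.
\end{enumerate}
\end{definition}

\begin{theorem}\label{t:criterion}
For every fragment $F$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $T_F$ has a model companion;
\item the $\LL_F$-theory of $\M$ is the model companion of $T_F$;
\item some existential $\LL_F$-formula defines fairness.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (b) implies (a). Assume (a). By Lemma~\ref{l:generic}, $\M$ is a model of the companion. By Lemma~\ref{l:qe}, $\Fair$ is definable in $\M$ by an $\LL_F$-formula, and hence by an existential one. This is (c).

Assume (c). It suffices to show that every formula is equivalent in $\M$ to an existential $\LL_F$-formula. By Lemma~\ref{l:qe}, we may start from a quantifier-free $\LL_\mu$-formula. Naming its terms by new variables, we only have to express a system of equations $y_\psi=\psi(\bar p)$, where $\psi$ ranges over a finite closure $\Gamma$.

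By (A1), (A2) and Lemma~\ref{l:generic}, this system holds in $\M$ exactly when there is a partition $(x_q)_{q\in Q}$ of $\top$ which encodes a run, such that each $y_\psi$ is the join of the $x_q$ with $\psi\in\lambda(q)$, and $y_p=p$ for each variable $p$. The transitions are expressed by
\[ x_q\le\bigvee_{D\in\delta(q)}\Big(\bigwedge_{q'\in D}\dia x_{q'}\wedge\Box\bigvee_{q'\in D}x_{q'}\Big). \]
The parity condition is the conjunction, over odd priorities $n$, of $\Fair(\bigvee_{\Omega(q)>n}x_q,\ \bigvee_{\Omega(q)=n}x_q)$. By (c), all of this is existential in $\LL_F$.
\end{proof}

Thus all these model companions are complete, and are definitional expansions of one decidable theory. Moreover, a fragment has a model companion as soon as a weaker fragment does, and only if one of its finite subsets does.

\section{Closed fragments}\label{s:closed}

In this section we decide condition (c) for finite closed fragments. Such a fragment has the same terms as its closure $\Gamma$, up to equivalence, so we work with $\Gamma$.

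\subsection{Solutions and sound words}

By naming subterms, any existential $\LL_F$-formula $\eps(a,b)$ can be written in \emph{flat form} $\exists\bar x\,\theta$. Here $\theta$ is a conjunction of equations $y=\dia z$ and $y=\psi(\bar z)$, with $\psi\in F$ and $y,z,\bar z$ variables, and of a quantifier-free formula $\theta_0$ in the Boolean operations and $\I$. A \emph{solution} is a frame with values for $a,b,\bar x$ that satisfy $\theta$. The \emph{colour} of a node records which of $a,b,\bar x,\I$ contain it. The truth of $\theta_0$ depends only on which colours occur.

A \emph{copy} of a node $x$ is a new node with the colour of $x$ and an edge to every successor of $x$. Suppose that we add copies to a solution, replacing the root by a copy, and add further edges, each going from a copy of some $x$ to a node with the colour of a successor of $x$. Then $\theta_0$ and the equations $y=\dia z$ remain true.

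In particular, let $x_0,x_1,\dots$ be nodes such that $x_0$ is the root and each $x_i$ has a successor with the colour of $x_{i+1}$. To \emph{attach} this sequence is to delete the root and add copies $x_i'$ of the $x_i$, with edges $x_i'\to x_{i+1}'$.

When $F=\Gamma$, we may arrange the equations in \emph{tracks}: track $j$ consists of equations $y_{j,\psi}=\psi(\bar z_j)$ for all $\psi\in\Gamma$. The colour of a node in a solution then determines its type on each track. The next definition describes when attaching a sequence preserves a track.

\begin{definition}
Let $w=t_0t_1\cdots$ be a word of types. The \emph{path game} on $w$ has positions $(i,\phi)$ with $\phi\in\Gamma$. Eve loses at once if $\phi\notin t_i$. Otherwise she wins if $\phi$ is $\top$, a literal or a $\dia$-formula. From $(i,\Box\psi)$ play passes to $(i+1,\psi)$. Disjunctions, conjunctions, fixpoints and infinite plays are treated as in the evaluation game.

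The word $w$ is \emph{sound} if Eve wins from every $(i,\phi)$ with $\phi\in t_i$. It is \emph{eventually sound} if it has a sound suffix.
\end{definition}

The path game is the acceptance game of an alternating parity automaton on $w$, so both properties are effectively $\omega$-regular. Suffixes of sound words are sound. Hence eventual soundness is unaffected by changing a finite prefix.

\begin{lemma}\label{l:attach}
\begin{enumerate}[label=(\arabic*)]
\item The types along any infinite path in a coloured frame form a sound word.
\item Attach a sequence to a solution of a flat formula over $\Gamma$. If its word of types is eventually sound on every track, the result is again a solution.
\end{enumerate}
\end{lemma}

\subsection{The fairness game}

We explain the game before defining it. To certify fairness, one tries to label a frame by types in such a way that any unfair path would carry an unsound word. The player Builder chooses these labels. She is told what the path sees by \emph{signals}: $2$ for a visit to $a$, $1$ for a visit to $b$, and $0$ otherwise.

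The difficulty is that a type may require several kinds of successor, and a solution may route an unfair path through any of them. Her opponent, Challenger, can therefore \emph{override} her choice of successor. With many tracks, she can arrange that only one track is overridden at each step. So she needs to make progress only during long stretches without overrides, and she reports progress by \emph{marking} a round.

\begin{definition}
The game $\mathcal G(\Gamma)$ is played on the automaton of Lemma~\ref{l:automaton}. Builder first chooses a state $q_0$. In round $i$:
\begin{enumerate}
\item Challenger announces a signal in $\{0,1,2\}$.
\item Builder chooses $D_i\in\delta(q_i)$, proposes an element of $D_i$, and decides whether to mark the round.
\item Challenger either \emph{accepts} the proposal, which becomes $q_{i+1}$, or \emph{overrides} it and chooses any $q_{i+1}\in D_i$.
\end{enumerate}
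Builder wins if all of the following hold.
\begin{enumerate}[label=(W\arabic*)]
\item If $2$ is signalled infinitely often, or if $1$ is signalled finitely often and infinitely many proposals are accepted, then $q_0q_1\cdots$ satisfies the parity condition.
\item If $2$ is signalled finitely often and infinitely many rounds are marked, then $\lambda(q_0)\lambda(q_1)\cdots$ is not eventually sound.
\item If almost all rounds have signal $1$ and an accepted proposal, then infinitely many rounds are marked.
\end{enumerate}
\end{definition}

\begin{theorem}\label{t:game}
A finite closed fragment with closure $\Gamma$ has a model companion if, and only if, Builder wins $\mathcal G(\Gamma)$. Hence it is decidable whether a given finite closed fragment has a model companion.
\end{theorem}

\begin{proof}
The winning condition is $\omega$-regular, so (K4) applies. The equivalence follows from Theorem~\ref{t:criterion} and the next two propositions.
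\end{proof}

\begin{proposition}\label{p:sufficient}
If Builder wins $\mathcal G(\Gamma)$, then an existential $\LL_\Gamma$-formula defines fairness.
\end{proposition}

\begin{proposition}\label{p:necessary}
If an existential $\LL_\Gamma$-formula defines fairness, then Builder wins $\mathcal G(\Gamma)$.
\end{proposition}

The second proposition is the harder one. We solve the given formula on a large fair frame, and pump the solution in two directions. One kind of pumping lets Builder wait for a signal, and the other lets her produce an unfair path. Lemma~\ref{l:attach} then singles out a track that detects this path.

\subsection{Logics without a model companion}

The game yields a simple topological obstruction.

\begin{lemma}\label{l:topology}
If the set of sound words for $\Gamma$ is the intersection of a $G_\delta$ set and an $F_\sigma$ set, then Builder loses $\mathcal G(\Gamma)$.
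\end{lemma}

\begin{theorem}\label{t:ctl}
The fragment consisting of all alternation-free formulas and $\AFG\,p$ has no model companion, and neither has any weaker fragment. In particular, CTL, PDL and the alternation-free $\mu$-calculus have no model companion.
\end{theorem}

Since $\neg\AFG\neg p=\EG(\top,p)$, adding both $\EG(p,\top)$ and $\EG(\top,p)$ to $\EU$ is not enough. The two arguments of the connective $\EG$ of fair CTL cannot be separated.

\begin{remark}
Theorem~\ref{t:ctl} also holds without $\I$, for the universal theory of the complex algebras of all nonempty serial graphs. Take surjective bounded morphisms as covers, and a single loop as $S_0$. Satisfiable quantifier-free formulas have finite models, formed as disjoint unions with a summand for each inequation. The proofs of Lemma~\ref{l:generic} and of (a)$\Rightarrow$(c) then apply as before. So a model companion would give an $\I$-free formula satisfying the unrooted forms of (D1) and (D2).

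Write this formula as a disjunction of satisfiable systems of equations and inequations, and delete the inequations. Condition (D1) survives, since the inequations can be restored by a disjoint union with a fixed solution. The new formula passes to generated subgraphs. It therefore defines fairness in the rooted sense, which is impossible.
\end{remark}

The binary setting of~\cite{GvG} adds operations $\mathrm X_ia=\{w:wi\in a\}$, for $i=0,1$, on the full binary tree $2^*$. There the answer for CTL is the same.

\begin{proposition}\label{p:binary}
The universal theory of $\PP(2^*)$, in the language of CTL with $\I,\mathrm X_0,\mathrm X_1$, has no model companion.
\end{proposition}

\section{Arbitrary fragments}\label{s:arbitrary}

This section shows that the fragments with a model companion cannot be described by their minimal members, and that closure cannot be removed from the decidability result.

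\subsection{There is no minimal fragment}

\begin{theorem}\label{t:nominimal}
If $F$ has a model companion, then so does some strictly weaker finite fragment $F'$. If $F$ is closed, $F'$ can be chosen closed.
\end{theorem}

The idea is to make the connectives trivial except where the frame branches widely. Existential formulas lose nothing, because wide branching is always available in a cover. The proof also covers the fragments of Example~\ref{ex:iterated} that express $\EF$, which the root axioms require: if $F$ is of this kind, then $F'$ can be chosen to be of the form described in that example.

\subsection{Undecidability}

A \emph{tile set} is a finite set with horizontal and vertical compatibility relations. The problem of whether a tile set fails to tile the plane is $\Sigma^0_1$-complete~\cite{Ber}. By compactness, it fails exactly when it cannot tile some finite square.

Given a tile set, we construct a ternary connective $f(p,q,u)$. Call the tiles and one extra element $*$ \emph{symbols}, and number the symbols by distinct positive integers. Put
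\begin{align*}
\s{now}&:=\EG(\neg p,q), & \s{bad}&:=\EF\,\s{now},\\
\s{grid}&:=\s{now}\wedge\dia(\s{bad}\wedge\neg\s{now}), & \s{flag}&:=\s{now}\wedge\neg\s{grid}.
\end{align*}
For the symbol $\sigma$ with number $r$, let
\[ [\sigma]:=\s{grid}\wedge\dia(\s{flag}\wedge\dia(\s{flag}\wedge\cdots\wedge\dia\,\s{grid})\cdots), \]
with $r$ occurrences of $\s{flag}$. Let $\s{tile}$ be the disjunction of the $[t]$ over all tiles $t$, and let $\s{first}_t:=\EU([t]\wedge u,\ \s{tile}\wedge\neg u)$. Let $\s{ok}$ be the conjunction of:
\begin{enumerate}[label=(O\arabic*)]
\item $\s{bad}\to\EF[*]$;
\item $[*]\to\dia[*]\wedge\dia\,\s{tile}$;
\item $[t]\to\dia\bigvee\{[t']:(t,t')\text{ vertically compatible}\}$, for each tile $t$;
\item $\neg\big([*]\wedge\dia(\s{tile}\wedge\dia\,\s{first}_t)\wedge\dia([*]\wedge\dia\,\s{first}_{t'})\big)$, for each horizontally incompatible pair $(t,t')$.
\end{enumerate}
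Finally, define
\[ f(p,q,u):=\AG\big(\s{bad}\to\EF(\s{bad}\wedge\AG\,\s{ok})\big). \]

Thus $f$ tolerates unfair paths only if their arrangement encodes the columns of a tiling. Horizontal compatibility is tested at the next depth marked by $u$. Several values of $u$ can test a whole square, but no finite number can test the plane.

\begin{proposition}\label{p:tiling}
The fragment $\{f\}$ has a model companion if, and only if, the tile set does not tile the plane.
\end{proposition}

\begin{theorem}\label{t:undecidable}
The problem of whether a finite fragment has a model companion is $\Sigma^0_1$-complete. It remains so for fragments consisting of one ternary term of fair CTL.
\end{theorem}

\begin{proof}
Hardness is Proposition~\ref{p:tiling}. For membership, enumerate the existential formulas and use Lemma~\ref{l:qe} to test whether each defines fairness.
\end{proof}

\section{Conclusion}\label{s:conclusion}

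Fair CTL is not a minimal logic with a model companion, but it is canonical in another sense. Its fairness equation is existentially definable in every fragment with a companion, and all these companions describe the same algebra. Whether a finite fragment reaches this threshold can be decided when the fragment is closed, and not in general.

We have not determined the complexity of the decision problem. We also leave open whether Theorem~\ref{t:game} has an analogue on the binary tree, where one cannot pass to covers.

\appendix

\section{Proofs for Section~\ref{s:generic}}

\begin{proof}[Proof of Lemma~\ref{l:generic}]
The embedding of $\PP(S)$ comes from a cover $S_i\to S$. If (i) holds, the witnesses lie in some $\PP(S_j)$ with $j\geq i$, which gives (ii). If (ii) holds in $S'$, then $S'$ and $S_i$ have a common finite cover over $S$. Some $S_j\to S_i$ factors through it, which gives (i). Clearly (ii) implies (iii).

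Assume (iii), and let $\Delta$ be the finite diagram of $\PP(S)$ for the Boolean operations, $\dia$ and $\I$. Then $\Delta\wedge\eps$ is consistent with $T_F$. It is therefore satisfiable in a complex algebra, and so in a finite one, $\PP(S')$. A solution of $\Delta$ is an embedding $\PP(S)\to\PP(S')$, which comes from a cover. This gives (ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:qe}]
Let $\theta(\bar p,x)$ be quantifier-free, and let $\psi(\bar p,\I)$ be obtained from $\hat\theta$ by (K2). We show that $\exists x\,\theta$ is equivalent in $\M$ to $\I\le\psi$. The forward implication holds because $\hat\theta$ implies $\psi$.

Conversely, let $\psi(\bar a,\I)$ hold at the root of $S_i$. Then $S_i$ is bisimilar, with respect to $\bar a$ and $\I$, to a frame in which $\theta$ has a solution. The reachable part of the bisimulation covers both frames. So $\exists x\,\theta(\bar a,x)$ holds in an extension of $\PP(S_i)$, and Lemma~\ref{l:generic} applies. The elimination is effective, and quantifier-free sentences can be evaluated in $\PP(S_0)$. This gives decidability.

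For the last statement, note that $\mu x.\phi(x,\bar a)$ is the least pre-fixpoint of $\phi(-,\bar a)$ in $\M$, since any pre-fixpoint lies together with $\bar a$ in some $\PP(S_j)$. Greatest fixpoints are dual. Now use induction on formulas.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:automaton}]
Apply (K3) to $\AG\bigwedge_{\psi\in\Gamma}(y_\psi\leftrightarrow\psi)$, with fresh variables $y_\psi$. Store the colour of the current node in the state, and let $\lambda(q)$ consist of those $\psi$ for which $y_\psi$ is in the stored colour. Delete all states that occur in no successful run, and all transitions that use them. This is effective by (K1), since the existence of a successful run using a given state is an existential $\LL_\mu$-sentence.

Each remaining state $q$ occurs at some node of a successful run on a tree. The subtree at that node proves (A3). Replacing that subtree by the unravelling of any run starting in $q$ gives another successful run, which proves (A1). For (A2), (K3) provides a run on some cover. The existence of a run with prescribed types is an existential statement, so Lemma~\ref{l:generic} provides a finite cover.
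\end{proof}

\section{Proofs for Section~\ref{s:closed}}

\subsection{Sound words}

\begin{proof}[Proof of Lemma~\ref{l:attach}]
(1) Eve follows her winning strategy in the evaluation game, reading each move at a $\Box$-formula as a move by Adam along the path. This strategy visits only true formulas.

(2) Fix a track. The old nodes keep their types, since no edge leads from them to a new node. We show that $x_i'$ has the type $t_i$ of $x_i$. As $\Gamma$ is closed under negation, it is enough to show that every $\phi\in t_i$ holds at $x_i'$.

Suppose first that $t_it_{i+1}\cdots$ is sound. Eve plays the evaluation game along the new nodes by her winning strategy in the path game. If play reaches $\dia\psi$ at $x_l'$, then $\dia\psi\in t_l$, so she can move to an old successor where $\psi$ is true. If Adam moves from $\Box\psi$ at $x_l'$ to an old successor, then $\psi$ is true there, because $\Box\psi\in t_l$. She wins in both cases. All other plays are plays of the path game, which she also wins.

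For the finitely many remaining $i$, use downward induction. The nodes $x_i'$ and $x_i$ have the same colour, and their successors have the same set of types. So Eve can copy her strategy at $x_i$ until a modality is reached, and win from there.
\end{proof}

\subsection{From a strategy to a formula}

Fix a finite-memory winning strategy for Builder. A \emph{situation} is a pair of a state and a memory content that can occur at the start of a round. Let $N$ be the number of situations. Then:
\begin{equation}\label{eq:mark}
\text{among any $N$ consecutive rounds with signal $1$ and no override, one is marked.}
\end{equation}
Otherwise a situation would repeat without a mark in between, and Challenger could repeat that loop forever, violating (W3).

\begin{proof}[Proof of Proposition~\ref{p:sufficient}]
We run $k=N+1$ plays of the strategy in parallel. A \emph{configuration} consists of $k$ situations, a counter modulo $N$, a current signal and a recorded signal. In the initial configuration $c_0$, all plays are in the initial situation and the other entries are $0$.

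A \emph{step} on input $e\in\{0,1,2\}$ does the following. It plays one round of each play with the current signal, \emph{overriding in at most one play}. It replaces the recorded signal by its maximum with $e$, and increments the counter. If the counter returns to $0$, the recorded signal becomes the current signal and is reset to $0$. Thus rounds come in blocks of length $N$, and the signal throughout a block is the largest input in the preceding block.

Given sets $a,b,z$, the \emph{input} at a node is $2$ if it lies in $a\vee z$, otherwise $1$ if it lies in $b$, and otherwise $0$. Write $q_j(c)$ for the state of play $j$ in configuration $c$. Let $\eps(a,b)$ assert that there are $z$ and a partition $(x_c)$ of $\top$, indexed by configurations, such that:
\begin{enumerate}[label=(\roman*)]
\item $z\le\Box z\wedge\neg b$ and $\I\le x_{c_0}$;
\item every successor of a node in $x_c$ with input $e$ lies in some $x_{c'}$, where $c'$ results from $c$ by a step on input $e$;
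\item $y_{j,\psi}=\psi(\bar y_j)$ for all $1\le j\le k$ and $\psi\in\Gamma$, where $y_{j,\psi}$ is the join of the $x_c$ with $\psi\in\lambda(q_j(c))$, and $\bar y_j$ lists the $y_{j,p}$ for the variables $p$.
\end{enumerate}
This is an existential $\LL_\Gamma$-formula.

\emph{Condition (D1).} Suppose that a solution has an unfair path, which we may take to start at the root. By (i), the path never meets $z$. By (ii), it gives $k$ plays of the strategy, with finitely many signals $2$ and infinitely many blocks with signal $1$. In each block at most $N$ plays are overridden, so some play is not. By~\eqref{eq:mark}, some play $j$ has infinitely many marks. By (W2), its word of types is not eventually sound. But by (iii), this is the word of true types along the path, for the colouring $\bar y_j$. This contradicts Lemma~\ref{l:attach}(1).

\emph{Condition (D2).} Let $S$ be finite and let $\Fair(a,b)$ hold. Let $z$ be the set of nodes from which $b$ is unreachable. By fairness, every bottom strongly connected component either meets $a$ or avoids $b$, and in the latter case it lies in $z$. So each node $v$ has a nonempty path to $a\vee z$. Let $\mathrm{next}(v)$ be the first step of a shortest such path. Iterating $\mathrm{next}$ visits $a\vee z$ infinitely often.

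We define a finite cover whose nodes are the pairs $(v,c)$ reachable from $(\text{root},c_0)$. Using the input at $v$, give $(v,c)$ the following successors:
\begin{itemize}
\item $(v',c')$ for every successor $v'$ of $v$, where $c'$ results from the step with no override;
\item $(\mathrm{next}(v),c')$ for every $c'$ that results from a step with one override.
\end{itemize}
With the evident partition, (i) and (ii) hold. By (A1), to obtain (iii) it suffices to show that $(v,c)\mapsto q_j(c)$ is a run for each $j$.

The states of play $j$ at the successors of $(v,c)$ form exactly the set $D$ chosen by Builder, so the transitions are respected. Consider an infinite path from the root. If it visits $a\vee z$ infinitely often, then $2$ is signalled infinitely often. If not, then it visits $b$ finitely often, by fairness. It also departs from $\mathrm{next}$ infinitely often, and at each departure all proposals are accepted. In both cases (W1) gives the parity condition.
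\end{proof}

\subsection{From a formula to a strategy}

\begin{proof}[Proof of Proposition~\ref{p:necessary}]
Let $\exists\bar x\,\theta$ be a flat formula with $k$ tracks that defines fairness. Fix deterministic parity automata $\mathcal D$ and $\mathcal E$. The first recognizes the eventually sound words. The second recognizes the words over $Q^k$ that satisfy the parity condition in every coordinate. Both languages are unaffected by changing a finite prefix.

\intpart{Step 1: a fair frame}
Let $n$ be large. The frame $U$ has a root with one edge to $(0,0)$, and nodes $(\ell,c)$ for $0\le\ell,c\le n$. We call $\ell$ the \emph{level} and $c$ the \emph{column}. For $c<n$, there are a \emph{forward} edge from $(\ell,c)$ to $(\ell,c+1)$ and a \emph{back} edge to $(\ell,0)$. From $(\ell,n)$ there is only an \emph{exit} edge, to $(\ell+1,0)$, with levels taken modulo $n+1$.

Let $b$ be column $n$, and let $a=\{(n,n)\}$. Then $\Fair(a,b)$ holds. By (D2) and (A2), some finite cover $H_0$ of $U$ carries a solution, together with $k$ runs that give the types on the $k$ tracks.

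\intpart{Step 2: a positional labelling}
Label each node of the unravelling of $H_0$ with:
\begin{itemize}
\item its colour and its states $q_1,\dots,q_k$ in the $k$ runs;
\item the $k$ states that $\mathcal D$ reaches on the $k$ words of types along the path from the root;
\item the state that $\mathcal E$ reaches on that path.
\end{itemize}
The finite set $\Lambda$ of possible labels does not depend on $n$. The \emph{priority} of a label is that of its $\mathcal E$-state.

Consider the parity game on those pairs in $U\times\Lambda$ that occur in this tree. At a given pair, Eve chooses the set of pairs at the successors of some tree node carrying it, and Adam chooses a member of that set. Eve wins from the root by following the tree, so she has a positional winning strategy. Let $H$ be the graph of pairs reachable under it. Then:
\begin{enumerate}[label=(H\arabic*)]
\item $H$ covers $U$, and a node of $H$ is determined by its image in $U$ and its label.
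\item The pair of colours on any edge of $H$ occurs on an edge of $H_0$.
\item The $j$-th states of the successors of $x$ form a member of $\delta(q_j(x))$. Along edges, the states of $\mathcal D$ and $\mathcal E$ follow their transitions. The priorities on every infinite path satisfy the parity condition.
\end{enumerate}

\intpart{Step 3: jumps}
The \emph{profile} of a finite path in $H$ consists of its first label, its largest priority and its last label. For $0<c<n$, let $P(\ell,c)$ be the set of profiles of paths that run from over $(\ell,0)$ to over $(\ell,c)$ along forward edges. For $\ell>0$, let $P(\ell)$ be the set of profiles of paths that run from over $(0,0)$ to over $(\ell,0)$ and avoid $a$.

The number of sets of profiles does not depend on $n$. So for large $n$ we can choose $0<c_\ell<c_\ell'<n$ with $P(\ell,c_\ell)=P(\ell,c'_\ell)$ for each $\ell$, and $0<\ell_1<\ell_2\le n$ with $P(\ell_1)=P(\ell_2)$.

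Every node over $(\ell,c_\ell')$ ends a path of the first kind, so there is a node with the same label over $(\ell,c_\ell)$. We call passing to that node a \emph{column jump}. In the same way there is a \emph{level jump} from each node over $(\ell_2,0)$ to the node with the same label over $(\ell_1,0)$.

A \emph{move} is an optional jump followed by an edge of $H$. A \emph{walk} is an infinite sequence of moves. Jumps preserve labels, so a walk has a well-defined sequence of labels, along which $\mathcal D$ and $\mathcal E$ follow their transitions.

\begin{claim}\label{c:accept}
Suppose that a walk visits column $0$ infinitely often, and that it visits $a$ infinitely often or makes finitely many level jumps. Then its states satisfy the parity condition on every track.
\end{claim}

\noindent\emph{Proof of Claim.}
Cut the walk at its visits to column $0$. In each piece, consider the forward path from column $0$ to the first column jump. Since $P(\ell,c_\ell)=P(\ell,c_\ell')$, we can replace this path and the jump by a forward path with the same profile. By (H1), the new path has the same starting node and ends at the target of the jump. Repeating this removes all column jumps. It changes neither the endpoints nor the largest priority of any piece, nor whether the piece visits $a$.

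If there are finitely many level jumps, discard a prefix containing them. Otherwise, cut the walk just after its visits to $a$, and remove the level jumps in the same way, using $P(\ell_1)=P(\ell_2)$. The result is a path in $H$ with the same largest recurring priority as the walk. By (H3) this priority is even, so $\mathcal E$ accepts the states of the walk. \hfill$\blacktriangleleft$

\intpart{Step 4: choosing a track}
Call a move \emph{tame} if it uses the level jump whenever that jump is available. Let $C$ be a bottom strongly connected component of the graph of moves. Let $B\subseteq C$ be a bottom strongly connected component of the graph of tame moves.

From any node, tame moves along forward and exit edges reach a node over $(\ell_2,0)$. From there, tame moves lead only to the levels $\ell_1,\dots,\ell_2-1$ and back to $(\ell_2,0)$. Hence $B$ meets $b$ and avoids $a$.

\begin{claim}\label{c:track}
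For some track $j$, the largest priority of the $j$-th $\mathcal D$-states in $B$ is odd.
\end{claim}

\noindent\emph{Proof of Claim.}
Take a walk from the root that eventually stays in $B$ and visits each node of $B$ infinitely often. It is unfair. If the claim fails, its words of types are all eventually sound. By (H2), there are nodes $x_0,x_1,\dots$ of $H_0$ with the same sequence of colours, such that each $x_i$ has a successor with the colour of $x_{i+1}$. Attaching this sequence to $H_0$ gives a solution, by Lemma~\ref{l:attach}(2). This solution has an unfair path, contradicting (D1). \hfill$\blacktriangleleft$

\medskip
Fix such a $j$, and a node $x^*\in B$ at which that odd priority occurs.

\intpart{Step 5: the strategy}
Builder keeps a current node $x\in C$, initially $x^*$, such that $q_j(x)$ is the current state of the game. In each round she selects a move, consisting of an optional jump from $x$ to $\hat x$ and an edge from $\hat x$ to $y$. She plays the set of $j$-th states of the successors of $\hat x$, and proposes $q_j(y)$. This is legal by (H3). If Challenger accepts, the current node becomes $y$. If he overrides, it becomes a successor of $\hat x$ with the state that he chose. In both cases a move is made, and it is tame if the selected move was.

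A signal $2$ makes the rounds \emph{urgent}, from the current one up to and including the first that starts at a node in $a$. Builder selects her move as follows.
\begin{itemize}
\item In an urgent round, she does not jump, and selects a forward or exit edge.
\item In a non-urgent round with signal $0$, she jumps if she can, and selects an edge into column $0$.
\item In a non-urgent round with signal $1$, if $x\notin B$, she starts a shortest sequence of moves to $B$. If $x\in B$, she starts a shortest nonempty sequence of tame moves to $x^*$.
\end{itemize}
She marks exactly the non-urgent rounds that start at $x^*$.

\emph{Condition (W1).} If almost all rounds are urgent, the walk is eventually a path in $H$, and (H3) applies. Suppose that this is not so. If $2$ is signalled infinitely often, the walk visits $a$ infinitely often, and hence also column $0$, so Claim~\ref{c:accept} applies. In the remaining case of (W1), almost all rounds are non-urgent with signal $0$, and infinitely many proposals are accepted. Each late acceptance leads to column $0$. After that, the column jumps prevent any exit, so there is at most one more level jump. Claim~\ref{c:accept} applies again.

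\emph{Condition (W2).} Consider a marked round after the last signal $2$. From then on no round is urgent and all moves are tame, so the walk stays in $B$. It visits $x^*$ infinitely often. By Claim~\ref{c:track}, $\mathcal D$ rejects the word of types on track $j$, so this word is not eventually sound.

\emph{Condition (W3).} Suppose that almost all rounds have signal $1$ and are accepted. Any remaining urgency ends, because forward and exit edges lead to $a$. The walk then reaches $B$ and returns to $x^*$ infinitely often.
\end{proof}

\subsection{Negative results}

\begin{proof}[Proof of Lemma~\ref{l:topology}]
Suppose that Builder wins, and take $N$ as in~\eqref{eq:mark}. Given $s\in\{0,1,2\}^\omega$, let Challenger announce each letter of $s$ for $N$ rounds and accept all proposals. The resulting word of types $g(s)$ depends continuously on $s$. Let $G$ be the set of sequences with infinitely many $2$'s or finitely many $1$'s.

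If $s\in G$, the states $q_0q_1\cdots$ satisfy the parity condition, by (W1). They become a path in a run once we attach to each $q_i$ a run starting from each state in $D_i$, using (A3). So $g(s)$ is sound, by (A1) and Lemma~\ref{l:attach}(1). If $s\notin G$, then $g(s)$ is not sound, by~\eqref{eq:mark} and (W2). Hence $G=X\cap Y$ for a $G_\delta$ set $X$ and an $F_\sigma$ set $Y$.

Since $G$ is comeagre, Baire's theorem shows that $Y$ contains all extensions of some finite word $v$. So $G$ is $G_\delta$ in the Cantor space $v\{0,1\}^\omega$. But there it is countable and dense, which contradicts Baire's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ctl}]
By Theorems~\ref{t:criterion} and~\ref{t:game}, it suffices to check the hypothesis of Lemma~\ref{l:topology} when $\Gamma$ is the closure of finitely many alternation-free formulas and of
\[ \AFG\,p=\mu X.\nu Y.((p\wedge\Box Y)\vee\Box X). \]
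Soundness requires that $\Box\psi\in t_i$ imply $\psi\in t_{i+1}$. This is a closed condition. When it holds, Eve can always remain among the \emph{claimed} positions, those $(i,\phi)$ with $\phi\in t_i$.

Split $\Gamma$ into the strongly connected components of the graph leading from each formula to its immediate subformulas or its unfolding. A play changes component finitely often. So a word satisfying the closed condition is sound exactly when, from each claimed position, Eve can remain among claimed positions and either win or leave the current component.

A component arising from an alternation-free formula has fixpoints of at most one kind. If it has no least fixpoints, it imposes no condition. Otherwise Eve must force the play to end or to leave it in finitely many moves. By K\"onig's lemma this is an open condition for each starting position, and so a $G_\delta$ condition overall.

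The component of $\neg\AFG\,p$ imposes no condition, since plays in it end at a literal or a $\dia$-formula. The component of $\AFG\,p$ requires that $\AFG\,p$ belong to no $t_i$, or that $p$ belong to almost all $t_i$. This is an $F_\sigma$ condition.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:binary}]
The regular subsets of $2^*$ form an elementary substructure $R$ of $\PP(2^*)$, by Rabin's theorem that satisfiable monadic formulas with regular parameters have regular solutions~\cite{Rab72}. Each finite tuple in $R$ lies in a finite Boolean subalgebra containing $\I$ and closed under $\mathrm X_0,\mathrm X_1$. Such an algebra has only one embedding in $\PP(2^*)$, since the atom containing a word is determined by induction on its length. The diagram argument of Lemma~\ref{l:generic} now shows that $R$ is existentially closed.

A model companion would therefore make the first-order definable relation $\Fair$ existential in $R$, and hence in $\PP(2^*)$. The CTL connectives are Borel operations on $\PP(2^*)$, so existential formulas define analytic sets. But $\{b:\Fair(\bot,b)\}$ is a complete co-analytic set~\cite[Section~27]{Kec}, and so is not analytic.
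\end{proof}

\section{Proofs for Section~\ref{s:arbitrary}}

\subsection{There is no minimal fragment}

\begin{proof}[Proof of Theorem~\ref{t:nominimal}]
Let $\exists\bar x\,\theta$ define fairness, using a finite set $F_0$ of connectives of $F$. If $F$ is closed, replace $F_0$ by its closure. For fresh variables $v_1,\dots,v_n$, put
\[ \gamma_n:=\bigwedge_{\alpha\subseteq\{1,\dots,n\}}\dia\Big(\bigwedge_{i\in\alpha}v_i\wedge\bigwedge_{i\notin\alpha}\neg v_i\Big),\qquad
F_n:=\{\psi(p_1\wedge\gamma_n,\dots,p_r\wedge\gamma_n):\psi(p_1,\dots,p_r)\in F_0\}. \]
Then $F_n$ is weaker than $F$. If $F_0$ is a closure, then $F_n$ is closed, since its closure adds only formulas without fixpoints.

The equation $\gamma_n=\top$ is solvable in a finite cover of any finite frame: take $2^n$ duplicates of each node other than the root. Under this equation, the connectives of $F_n$ agree with those of $F_0$. So $F_n$ defines fairness existentially, and has a model companion.

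Suppose that no $F_n$ is strictly weaker than $F$. On frames of out-degree less than $2^n$ we have $\gamma_n=\bot$. Each connective of $F_n$ is then constantly $\top$ or constantly $\bot$, because all serial graphs with the empty colouring are bisimilar. Hence, for every $d$, the formula $\theta$ is equivalent on frames of out-degree at most $d+1$ to a quantifier-free $\LL_\emptyset$-formula $\theta_d$.

For each $m$, the $\mu$-formula
\[ \hat\theta\wedge\AG\,b\wedge\bigwedge_{i\le m}\Box^i\neg a \]
is satisfiable. To see this, apply (D2) to a root followed by a long cycle, with $b$ everywhere and $a$ only at the last node of the cycle. The number $d$ of occurrences of $\dia$ in this formula does not depend on $m$. By (K1), it has a model of out-degree at most $d$.

Put $\theta_d$ in flat form, and take $m$ larger than the number of its colours. In such a model, a path from the root repeats a colour before meeting $a$. Repeating that segment forever gives a sequence of nodes in $b\wedge\neg a$ which can be attached. The resulting frame satisfies $\theta_d$ and has out-degree at most $d+1$, so it satisfies $\theta$. It has an unfair path, contradicting (D1).

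Finally, suppose that $F$ is built as in Example~\ref{ex:iterated} and expresses $\EF$. Let $F_0$ be a sufficiently long initial part of the construction. Let $F_n$ consist instead of $\AG\gamma_n$ and the connectives $\psi\wedge\AG\gamma_n$ for $\psi\in F_0$. The set $\AG\gamma_n$ is closed under successors. So if $\psi=\mu x.t$, then $\psi\wedge\AG\gamma_n$ is equivalent to $\mu x.(t'\wedge\AG\gamma_n)$, where $t'$ uses the new versions of the earlier connectives. The same holds for $\nu$. Thus $F_n$ is again built as in Example~\ref{ex:iterated}, and the argument above applies to it unchanged.
\end{proof}

\subsection{Undecidability}

\begin{proof}[Proof of Proposition~\ref{p:tiling}]
We use Theorem~\ref{t:criterion}. Note that $\Fair(p,q)$ holds exactly when no node satisfies $\s{bad}$.

\intpart{If there is no tiling}
Choose $K$ such that no $K\times K$ square can be tiled, and put $N=2K$. Let $\eps(a,b)$ assert that there is a partition $u_0,\dots,u_{N-1}$ of $\top$ such that, for all $l$,
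\[ u_l\le\Box u_{(l+1)\bmod N}\qquad\text{and}\qquad f(a,b,u_l)=\top. \]
Condition (D2) holds: pass to the cover that counts steps modulo $N$, and note that no node is bad.

For (D1), suppose that a finite solution has a bad node. Choose a bad node $x$ that can be reached back from every bad node reachable from it. For each $l$, some bad node reachable from $x$ satisfies $\AG\,\s{ok}$ with $u=u_l$. Therefore $x$ satisfies $\AG\,\s{ok}$ for every $l$.

The formulas $[\sigma]$ do not involve $u$. By (O1) and (O2), there is a path $s_0,s_1,\dots$, reachable from $x$, of nodes satisfying $[*]$. By (O2) and (O3), each $s_i$ starts a path $s_i,g_{i,i+1},g_{i,i+2},\dots$ in which $g_{i,n}$ satisfies $[\tau(i,n)]$ for some tile $\tau(i,n)$, and consecutive tiles are vertically compatible.

Each $g_{i,n}$ is reached from $s_0$ in $n$ steps, so the set $u_l$ containing it depends only on $n$ modulo $N$. Let $i+2\le n\le i+1+N$, and take the $u_l$ that holds at step $n$. It fails at steps $i+2,\dots,n-1$. Hence (O4) at $s_i$ shows that $\tau(i,n)$ and $\tau(i+1,n)$ are horizontally compatible. So $\tau$ tiles the square $0\le i<K$, $K\le n<2K$, a contradiction.

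\intpart{If there is a tiling}
Let $\tau$ tile the plane, and suppose that a flat formula $\exists\bar x\,\theta$ defines fairness. Apply (D2) to a root followed by a long cycle, with $b$ everywhere and $a$ at one node of the cycle. Let $H$ be the resulting finite solution, and let $C$ be a bottom strongly connected component of $H$.

If the cycle is long enough, some path in $C$ repeats a colour without meeting $a$. This gives a periodic sequence $z_0,z_1,\dots$ of nodes of $C$, all in $b\wedge\neg a$, such that each $z_n$ has a successor with the colour of $z_{n+1}$. We add to $H$ a set $X$ of copies of nodes of $C$, of three kinds.
\begin{itemize}
\item \emph{Grid nodes.} These are copies $s_n$ and $g_{i,n}$ of $z_n$, for $n\geq0$ and $0\le i<n$. They have edges $s_n\to s_{n+1}$, $s_n\to g_{n,n+1}$ and $g_{i,n}\to g_{i,n+1}$. We assign the symbol $*$ to $s_n$ and the symbol $\tau(i,n)$ to $g_{i,n}$.
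\item \emph{Flags.} From each grid node with index $n$ and symbol number $r$, add a path through fresh copies of $z_{n+1},\dots,z_{n+r}$ to $s_{n+r+1}$.
\item \emph{Detours.} For each grid node with index $n$, take a finite path in $C$ that starts at a successor of $z_n$, visits all of $C$, and ends at a predecessor of $z_0$. Add a path from the grid node through fresh copies of these nodes to $s_0$.
\end{itemize}
Finally, delete the root of $H$, and add copies of a path from the root to a predecessor of $z_0$, followed by an edge to $s_0$. Call these last copies the \emph{prefix}.

The new frame satisfies $\theta_0$ and the equations $y=\dia z$. Its path $s_0,s_1,\dots$ is unfair for $(a,b)$. To contradict (D1), it remains to check each equation $y=f(p,q,u)$ of $\theta$. That is, we must show that $f$ has the same value at each copy as at its original. Old nodes keep their values.

Both $\s{bad}$ and $f$ are constant on $C$. Every node of $X$ has an edge into $C$, and reaches only nodes of $X\cup C$. We show that $f$ has the same value on $X$ as on $C$, distinguishing three cases for the pair $(p,q)$.

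\emph{Case 1: the nodes of $C$ are bad.} If $f$ fails on $C$, it fails on $X$. If $f$ holds on $C$, then some node of $C$ satisfies $\s{bad}\wedge\AG\,\s{ok}$. All of $X\cup C$ reaches that node, so $f$ holds on $X$.

In the other two cases $C$ has no bad node. So $f$ holds on $C$, and $C$ either meets $p$ or avoids $q$.

\emph{Case 2: the sequence $(z_n)$ meets $p$ or avoids $q$.} An infinite path from $X$ either enters $C$, or traverses infinitely many detours, or eventually stays among grid and flag nodes. In the last case its colours follow $(z_n)$. Each such path is fair for $(p,q)$. So no node of $X$ is bad, and $f$ holds on $X$.

\emph{Case 3: the sequence $(z_n)$ meets $q$ and avoids $p$.} Then all grid and flag nodes satisfy $\s{now}$, and all nodes of $X$ are bad. Since $C$ meets $q$, it meets $p$, and so does every detour. The only bad successor of a flag or detour node is the next node on its path. Hence the first node of a detour fails $\s{now}$. Also, if a flag or detour node satisfies $\s{now}$, then so does the next node.

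It follows that, within $X\cup C$, the formula $\s{grid}$ holds exactly at the grid nodes. The only successor of a grid node that satisfies $\s{flag}$ is the first node of its flag. So $[\sigma]$ holds exactly at the grid nodes with symbol $\sigma$. Conditions (O1)--(O3) now hold throughout $X\cup C$.

The value of $u$ at a grid node depends only on its index $n$, since the node is a copy of $z_n$. So at $s_i$, the two formulas $\s{first}_t$ and $\s{first}_{t'}$ in (O4) inspect $g_{i,n}$ and $g_{i+1,n}$ for the same $n$, namely the least $n\ge i+2$ with $z_n\in u$, if there is one. As $\tau$ is a tiling, (O4) holds. Thus $\s{ok}$ holds on $X\cup C$, and $f$ holds on $X$.

It remains to treat the prefix. A node that is bad and cannot reach $\s{bad}\wedge\AG\,\s{ok}$ has a successor with the same property. Hence $f$ holds at a node exactly when it holds at all its successors. By downward induction along the prefix, $f$ has the same value at each of its nodes as at the original. So the new frame is a solution, contradicting (D1).
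\end{proof}

\end{document}
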